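\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\empt}{\varepsilon}
\numberwithin{equation}{section}

\title{Palindromic and factor complexity through first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Let $\bw$ be an infinite word with factor complexity $\cC$ and palindromic complexity $\cP$, whose factors are closed under reversal. Bucci, De Luca, Glen, and Zamboni showed that every complete return to a palindrome in $\bw$ is a palindrome exactly when
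\[
\cP(n)+\cP(n+1)=\cC(n+1)-\cC(n)+2 \quad\mbox{for all $n$.}
\]
We give a one-page proof that uses no graphs, no special factors, and no earlier results. It counts each factor, up to reversal, at the place where it first occurs. The same count yields the Bal\'a\v{z}i--Mas\'akov\'a--Pelantov\'a inequality and the Brlek--Reutenauer identity. Separately, we show by an example that closure under reversal cannot be weakened to recurrence.
\medskip
\end{abstract}
\hrule

\section{Introduction}

For an infinite word $\bw$, write $\cC(n)$ for the number of its factors of length $n$, and $\cP(n)$ for the number of palindromes among them. P.~Bal\'a\v{z}i, Z.~Mas\'akov\'a, and E.~Pelantov\'a~\cite{BMP} found that closure of the set of factors under reversal forces
\begin{equation}\label{eq:BMP}
\cP(n)+\cP(n+1)\le \cC(n+1)-\cC(n)+2 \quad\mbox{for all $n\ge0$.}
\end{equation}
(They assumed uniform recurrence, which their proof does not need.) The case of equality was settled by M.~Bucci, A.~De Luca, A.~Glen, and L.Q.~Zamboni~\cite{BDGZ} in terms of \emph{complete returns}. A complete return to $p$ is a factor in which $p$ occurs as a prefix, again as a suffix, and nowhere else. Our purpose is to give a short proof of their theorem.

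\begin{thrm}[\cite{BDGZ}]\label{T:main}
Let $\bw$ be an infinite word whose set of factors is closed under reversal. Then {\em (I)} and {\em (II)} are equivalent:
\begin{itemize}
\item[{\em (I)}] every complete return to a palindromic factor of $\bw$ is a palindrome;
\item[{\em (II)}] $\cP(n)+\cP(n+1)=\cC(n+1)-\cC(n)+2$ for every $n\ge0$.
\end{itemize}
\end{thrm}

The words satisfying (I) are the \emph{rich} words of~\cite{GJWZ}. The proof in~\cite{BDGZ} translates (II) into a tree condition on a reduced quotient of each Rauzy graph, and then verifies that condition by a long analysis of paths. L'.~Balkov\'a, E.~Pelantov\'a, and \v{S}.~Starosta~\cite[Proposition~12]{BPS13} gave a shorter passage between the tree condition and return words, for aperiodic words; see also~\cite{PS}. Their argument still rests on the graph criterion drawn from~\cite{BMP} and on a case distinction for special factors. That criterion remains in use, for instance in~\cite{KK}.

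We replace the graphs by an inclusion between two sets of positions in $\bw$. In each prefix we take the \emph{shortest} suffix that has not appeared earlier, either forwards or backwards. The difference between the two sides of~\eqref{eq:BMP} turns out to be twice the number of prefixes for which this suffix is a non-palindrome of length $n+1$. Both directions of the theorem then take a few lines, and periodic words need no separate treatment.

Several ingredients have precedents. Reading a word prefix by prefix and testing whether the longest palindromic suffix has occurred before goes back to X.~Droubay, J.~Justin, and G.~Pirillo~\cite{DJP}. The argument of Section~\ref{S:ItoII} is the standard one linking this test to complete returns (see~\cite{GJWZ}). Unique occurrence up to a symmetry is considered in~\cite{PS}. The closest work is~\cite{BPS13}. Lemma~9 there uses first occurrences to match palindromes with pairs $\{v,\tilde v\}$ in a word of finite defect; with the extension by B.~Ba\v{s}i\'c noted after it, this already gives a route from (I) to (II). Lemma~14 there examines the first occurrence of a return word, much as we do in Section~\ref{S:IItoI}. What we add is the exact count of Proposition~\ref{P:count}, which assumes nothing about richness or defect and so serves for both implications.

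The count is established in Section~2 and the theorem is deduced in Section~3. Section~4, which is not needed for the proof, contains some consequences and answers a question from~\cite{BDGZ}.

\section{Preliminaries}

\subsection{Notation and terminology}

Words are over a finite alphabet. The length of a finite word $u$ is $|u|$, and its \emph{reversal} $\tilde u$ is $u$ read from right to left. A \emph{palindrome} is a word equal to its reversal; the empty word $\empt$ counts as one. The \emph{class} of $u$ is the set $\{u,\tilde u\}$. Throughout, $\bw$ is a right-infinite word and $w_j$ denotes its prefix of length $j\ge0$.

\begin{dfntn}
A suffix $u$ of $w_j$ is \emph{new at $j$} if no prefix of $\bw$ shorter than $w_j$ contains $u$ or $\tilde u$. For $j\ge1$, we let $q_j$ be the shortest suffix of $w_j$ that is new at $j$.
\end{dfntn}

The word $q_j$ exists because $w_j$ itself is new at $j$, and it is non-empty because $\empt$ is new only at $0$. For each factor $v$ of $\bw$ there is exactly one $j$ at which a member of $\{v,\tilde v\}$ is new, namely the length of the shortest prefix containing $v$ or $\tilde v$.

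For example, if $\bw$ begins with $abbabaabb$, then $q_1,\dots,q_9$ are
\[
a,\quad b,\quad bb,\quad abba,\quad bab,\quad aba,\quad aa,\quad baab,\quad aabb.
\]

\subsection{Key results}

\begin{lmm}\label{L:new}
If $u$ is new at $j$, then every suffix $v$ of $w_j$ longer than $u$ is new at $j$ and is not a palindrome.
\end{lmm}
\begin{proof}
If $v$ or $\tilde v$ occurred in $w_{j-1}$, then so would $u$ or $\tilde u$. If $v$ were a palindrome, then $\tilde u$ would be a proper prefix of $v$, and so would occur in $w_{j-1}$.
\end{proof}

Thus, for $j\ge1$, the suffixes that are new at $j$ are those of length at least $|q_j|$, and only $q_j$ among them can be a palindrome. Put
\[
\cE(n)=\sharp\{\,j\ge1 \mid q_j \mbox{ has length $n+1$ and is not a palindrome}\,\}.
\]

\begin{prpstn}\label{P:count}
If the set of factors of $\bw$ is closed under reversal, then for all $n\ge0$,
\[
\cC(n+1)-\cC(n)+2-\cP(n)-\cP(n+1)=2\,\cE(n).
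\]
\end{prpstn}
\begin{proof}
Consider the sets
\begin{align*}
X&=\{\,j\ge n \mid \mbox{the suffix of $w_j$ of length $n$ is new at $j$}\,\},\\
Y&=\{\,j\ge n+1 \mid \mbox{the suffix of $w_j$ of length $n+1$ is new at $j$ and is not a palindrome}\,\}.
\end{align*}
The set $X$ has one element for each class of factors of length $n$, and $Y$ has one for each class of non-palindromic factors of length $n+1$. By closure under reversal, each non-palindromic class consists of two factors, so
\[
\sharp X=\tfrac12\bigl(\cC(n)+\cP(n)\bigr),\qquad \sharp Y=\tfrac12\bigl(\cC(n+1)-\cP(n+1)\bigr).
\]
Now $n\in X$, and $X\setminus\{n\}\subseteq Y$ by Lemma~\ref{L:new}. Moreover, $j\in Y\setminus X$ says precisely that $q_j$ has length $n+1$ and is not a palindrome. Hence
\begin{equation}\label{eq:XY}
\cE(n)=\sharp Y-\sharp X+1,
\end{equation}
which is the stated formula.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

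By Proposition~\ref{P:count}, condition (II) holds if and only if $\cE(n)=0$ for all $n$, that is, if and only if
\begin{equation}\label{eq:star}
\mbox{$q_j$ is a palindrome for every $j\ge1$.}
\end{equation}
It remains to show that (I) is equivalent to~\eqref{eq:star}.

\subsection{(I) implies (II)}\label{S:ItoII}

Assume (I). Let $j\ge1$, and let $p$ be the longest palindromic suffix of $w_j$. If $p$ occurred in $w_{j-1}$, then the suffix of $w_j$ starting at the last but one occurrence of $p$ would be a complete return to $p$, and hence a palindromic suffix longer than $p$. So $p$ is new at $j$. Since $p$ is a palindrome, Lemma~\ref{L:new} gives $q_j=p$. This proves~\eqref{eq:star}.

\subsection{(II) implies (I)}\label{S:IItoI}

Assume~\eqref{eq:star}, and let $r$ be a complete return to a palindrome $p$. The word $\tilde r$ also contains $p$ exactly twice, as a prefix and as a suffix. So, replacing $r$ by $\tilde r$ if necessary, we may suppose that $r$ is new at some $j\ge1$. Its suffix $p$ is not new at $j$, being also a proper prefix of $r$. Therefore
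\[
|p|<|q_j|\le|r|.
\]
The palindrome $q_j$ ends with $p$, so it also begins with $p$. This occurrence of $p$ lies in $r$ and is not the final one, so it is the initial one. Hence $r=q_j$, and $r$ is a palindrome. \qed

\section{A few consequences and remarks}

Since $\cE(n)\ge0$, Proposition~\ref{P:count} contains inequality~\eqref{eq:BMP}. It also gives the identity conjectured by S.~Brlek and C.~Reutenauer~\cite{BR} and proved in~\cite{BPS13}. The \emph{defect} $D(u)$ of a finite word $u$ is $|u|+1$ minus the number of its palindromic factors, and $D(\bw)=\sup_k D(w_k)$.

\begin{crllr}[\cite{BPS13}]
If the set of factors of $\bw$ is closed under reversal, then
\[
2D(\bw)=\sum_{n\ge0}\bigl(\cC(n+1)-\cC(n)+2-\cP(n)-\cP(n+1)\bigr),
\]
where both sides may be infinite.
\end{crllr}
\begin{proof}
Each non-empty palindromic factor of $w_k$ is new at exactly one $j$ with $1\le j\le k$, and it equals $q_j$ by Lemma~\ref{L:new}. So $D(w_k)$ is the number of $j$ with $1\le j\le k$ for which $q_j$ is not a palindrome. Thus $D(\bw)=\sum_{n\ge0}\cE(n)$, and Proposition~\ref{P:count} applies.
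\end{proof}

\begin{rmrk}
Closure under reversal was used only to express $\sharp X$ and $\sharp Y$ through $\cC$ and $\cP$. Let $\cR(n)$ be the number of classes of factors of length $n$, the \emph{reflection complexity} of~\cite{ACLSS}. For an arbitrary infinite word, \eqref{eq:XY} reads $\cE(n)=\cR(n+1)-\cP(n+1)-\cR(n)+1$. Hence an arbitrary infinite word satisfies (I) if and only if
\[
\cR(n+1)-\cR(n)=\cP(n+1)-1\quad\mbox{for all $n\ge0$.}
\]
The proofs also apply unchanged to a finite word $w$, with $j,n\le|w|$. When $w$ is a palindrome, they give the finite version of Theorem~\ref{T:main} stated in~\cite[Section~4]{BDGZ}.
\end{rmrk}

It is asked in~\cite[Section~4]{BDGZ}, and again in~\cite[Section~3]{BPS10}, whether Theorem~\ref{T:main} holds for all \emph{recurrent} words, those in which every factor occurs infinitely often. We know of no earlier answer. The following example shows that it does not. Its doubling pattern is borrowed from an example in~\cite[Section~4]{BDGZ}, and its complexity is computed by the usual count of right-special factors.

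\begin{prpstn}
There is a recurrent word over $\{a,b,c,d\}$ that satisfies {\em (II)} but not {\em (I)}.
\end{prpstn}
\begin{proof}
Start with $s_0=a^2bdacd^3$, $\alpha_0=4$, $\beta_0=5$, and define for $m\ge0$
\begin{align*}
\gamma_m&=\alpha_m+\beta_m, & \delta_m&=\beta_m+\gamma_m, & g_m&=a^{\alpha_m}b^{\beta_m}c^{\gamma_m}d^{\delta_m},\\
\alpha_{m+1}&=\gamma_m+\delta_m, & \beta_{m+1}&=\alpha_m+\delta_m+|s_m|, & s_{m+1}&=s_mg_ms_m.
\end{align*}
The four sequences of exponents are strictly increasing. The limit $\bs$ of the words $s_m$ is recurrent, and for each $m$ it factorizes as
\begin{equation}\label{eq:s}
\bs=s_m\,g_m\,s_m\,g_{i_1}\,s_m\,g_m\,s_m\,g_{i_2}\cdots \quad\mbox{with all $i_t>m$.}
\end{equation}
Condition (I) fails because $abda$ is a complete return to $a$.

The factors of length $2$ are the four squares of letters and $ab$, $bc$, $cd$, $da$, $ac$, $bd$. None of the last six has its reversal in the list. So the palindromic factors are the powers of letters, and $\cP(n)=4$ for $n\ge1$. As $\cC(1)=4$ and $\cC(2)=10$, the equality in (II) holds for $n=0,1$. It remains to show that $\cC(n+1)-\cC(n)=6$ for $n\ge2$.

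Call a maximal block of equal letters in $\bs$ a \emph{run}. The runs are listed in the table below, and each of them determines the letter that follows it. A factor is \emph{right-special} if it can be followed by more than one letter. For $n\ge2$, each of $a^n$, $b^n$, $c^n$, $d^n$ can be followed by exactly two letters. Any other factor of length $n$ has the form $zx^k$, where $x$ is a letter, $k\ge1$, and $z$ is non-empty and does not end with $x$. It is right-special if and only if $z$ precedes both a run $x^k$ and a longer run of $x$. In that case it too can be followed by exactly two letters.

The middle columns of the table give the words that always precede these runs, apart from truncation at the start of $\bs$; by recurrence, each also occurs there in full. They are read off from $s_0$ and $g_m$, and from~\eqref{eq:s} in the row of $a^{\alpha_m}$. In each row, neither word is a suffix of the other, so the admissible $z$ are their non-empty common suffixes. This gives one right-special factor of each length in the last column.
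\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\mbox{run } x^k & \mbox{before this run} & \mbox{before longer runs of $x$} & \mbox{lengths}\\ \hline
a & bd & d^2 & (1,2]\\
a^2 & d^4 & cd^3 & (2,\beta_0]\\
b & da^2 & a^3 & (1,3]\\
d^3 & ac & c^2 & (3,\alpha_0]\\
c & a & b & \mbox{none}\\
d & b & c & \mbox{none}\\ \hline
a^{\alpha_m} & d^{\delta_m+1}s_m & cd^{\delta_m}s_m & (\alpha_m,\beta_{m+1}]\\
b^{\beta_m} & da^{\alpha_m} & a^{\alpha_m+1} & (\beta_m,\gamma_m]\\
c^{\gamma_m} & ab^{\beta_m} & b^{\beta_m+1} & (\gamma_m,\delta_m]\\
d^{\delta_m} & bc^{\gamma_m} & c^{\gamma_m+1} & (\delta_m,\alpha_{m+1}]
\end{array}
\]
These intervals join up into $(1,\alpha_0]$, $(1,\beta_0]$, and the intervals $(\alpha_m,\beta_{m+1}]$ and $(\beta_m,\alpha_{m+1}]$ for $m\ge0$. They therefore form two partitions of $(1,\infty)$, one cut at $\alpha_0<\beta_1<\alpha_2<\cdots$ and the other at $\beta_0<\alpha_1<\beta_2<\cdots$. So for every $n\ge2$ there are $4+2$ right-special factors of length $n$, each with two extensions, and $\cC(n+1)-\cC(n)=6$.
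\end{proof}

\end{document}
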